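\documentclass[english,twoside,a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{a4wide}

\begin{document}

\title{\bf Scalar tensor Horndeski models: exact reconstruction and sharp stability bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Horndeski model in which a scalar field with an arbitrary potential is kinetically coupled to the Einstein tensor. A large class of inflationary histories is reconstructed without the slow-roll approximation and proved to be free of ghosts and gradient instabilities. We then show that a stable passage from the high-friction regime to a zero of a non-negative potential requires a minimal field excursion. The optimal constant is given by an explicit differential equation and lies between $0.73$ and $0.77$ reduced Planck masses. For all signs of the couplings we exclude stable bounces, Big Rips and Little Rips, we prove the optimal bound $H=O((t_s-t)^{-1/3})$ at a future singularity, and we classify the power-law singularities which can be approached stably.
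\end{abstract}

\tableofcontents

\section{Introduction}

Scalar fields coupled to curvature offer a common framework for the early and the late acceleration of the universe. Horndeski's theory~\cite{Horn} contains all such couplings which keep the field equations of second order, and one of the simplest is $G^{\mu\nu}\partial_\mu\phi\partial_\nu\phi$~\cite{Amendola,Sushkov}. For this model Myrzakulov and Sebastiani~\cite{MS} reconstructed potentials for inflation, bounces and future singularities, and concluded that all three scenarios can be realized. Their solutions hold in slow roll or near the bounce or singularity, and their perturbations were studied only during slow roll.

Much more is now known. The coupling enhances the friction on the field, so that inflation can take place over an arbitrarily small field range~\cite{GK,Tsujikawa,Yang}. Slow-roll reconstruction for general friction, exact constant-roll solutions and recent observational tests can be found in Refs.~\cite{Fei,Oliveros,ACT}. Bounces and rips exist as background solutions~\cite{Saridakis,Skugoreva,Granda}, and Matsumoto and Sushkov~\cite{MatSus} classified the attractors for general potentials, leaving aside ghosts and gradient instabilities. Ema, Jinno, Mukaida and Nakayama~\cite{Ema} found that, for power-law potentials, the oscillations after high-friction inflation have a negative squared sound speed. Quiros {\it et al.}~\cite{Quiros} located unstable regions of phase space, in particular for constant, exponential and power-law potentials (see also Ref.~\cite{Gao}). Finally, the no-go theorems of Refs.~\cite{LMR,Kob} exclude, under integral conditions, Horndeski cosmologies which are stable and non-singular at all times. They allow a bounce which is stable for a finite time~\cite{Gbounce}.

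In this paper we ask what the model can do stably when the potential is left completely free. Our main result is that high-friction inflation can always be given a stable exit, but that the field must then travel a Planckian distance, for which we find the optimal lower bound, Eq.~(\ref{main}). We also obtain the optimal bound (\ref{Hbound}) on the growth of the Hubble parameter, and decide which of the bounces and singularities of Ref.~\cite{MS} have a stable realization. To our knowledge these results are new. Two of our tools are not: the variable $J$ below is the adiabatic invariant of Refs.~\cite{Jinno,Ema}, and the idea of integrating the gradient condition in time comes from Refs.~\cite{LMR,Kob}.

Section {\bf 2} fixes the model and its equations. Section {\bf 3} contains the background solutions, and Section {\bf 4} the stability analysis with the proofs of the bounds. Section {\bf 5} discusses the results and their limits.

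We set $c=\hbar=1$ and $M_P=(8\pi G)^{-1/2}=1$.

\section{Formalism}

Up to boundary terms, the action of Ref.~\cite{MS} is
\begin{equation}
I=\int d^4x\sqrt{-g}\left[\frac R2+\mathcal L-\frac12\left(\tilde\beta g^{\mu\nu}-\kappa G^{\mu\nu}\right)\partial_\mu\phi\,\partial_\nu\phi-V(\phi)\right]\,,
\label{action}
\end{equation}
where $\kappa=2(\alpha-\gamma)=-2\tilde\alpha$ and $\tilde\beta=1-2\beta$ in the notation of that work. We take $\kappa\neq0$. With $X=-(\partial\phi)^2/2$, the Horndeski functions are $P=\tilde\beta X-V$, $G_3=0$, $G_4=1/2$ and $G_5=-\kappa\phi/2$. The Lagrangian $\mathcal L$ describes a perfect fluid with constant equation of state, $\rho\geq0$ and $\sigma\equiv\rho+p\geq0$. The fluid may be absent.

On the flat metric $ds^2=-dt^2+a(t)^2d{\bf x}^2$, with $H=\dot a/a$, we define
\begin{equation}
x=\frac{\kappa\dot\phi^2}{2}\,,\qquad y=1-x\,,\qquad J=Hy\,,\qquad m=\frac{\tilde\beta}{\kappa}\,.
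\end{equation}
The gravitational equations~\cite{Ema,DT} then take the form
\begin{align}
V&=3H^2(1-3x)-mx-\rho\,,\label{F1}\\
\dot J&=-(m+3H^2)\,x-\frac\sigma2\,,\label{F2}
\end{align}
and $\dot\rho=-3H\sigma$. Where $\dot\phi\neq0$, the scalar field equation follows from these by the Bianchi identity. We assume that $V$ is $C^1$ and that $a>0$ and $\phi$ are $C^2$.

The usual inflationary model has $\tilde\beta=1$ and $\kappa=1/M^2$. In that case $m=M^2$, and high friction means $H^2\gg m$.

\section{Cosmological solutions}

For a prescribed smooth $H(t)>0$, Eq.~(\ref{F2}) is linear in $x$, with general solution
\begin{equation}
x=\frac EH\left[c+\int^t\frac{\dot H+\sigma/2}{E}\,dt\right]\,,\qquad
E=\exp\int^t\left(3H+\frac mH\right)dt\,.
\label{rec}
\end{equation}
Whenever $\kappa x>0$, the function $\phi=\int\sqrt{2x/\kappa}\,dt$ can be inverted and (\ref{F1}) gives a smooth $V(\phi)$. Up to $\phi\to\pm\phi+\text{const}$, every realization of $H(t)$ with $\dot\phi\neq0$ arises in this way. In the rest of this section there is no fluid.

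\subsection{Solutions for inflation\label{infl}}

Let $\kappa>0$ and $\tilde\beta\geq0$. We denote by $N\in[0,\mathcal N]$ the number of $e$-folds left to the end of inflation, and by a prime the derivative with respect to $N$. We consider any smooth history such that
\begin{equation}
0<\epsilon\equiv\frac{H'}{H}\leq1\,,\qquad\epsilon'\leq0\,.
\label{class}
\end{equation}
Thus $\epsilon$ does not decrease in time, but it need not be small or slowly varying. All the inflationary examples of Ref.~\cite{MS} are of this type on the range where $\epsilon\leq1$.

Put $n=m/H^2$, so that $n'=-2\epsilon n$, and $k=3+\epsilon+n$. Equation (\ref{F2}) becomes
\begin{equation}
x'=\epsilon-kx\,,
\label{xN}
\end{equation}
and we choose the solution with $x'(0)=0$. It starts at $\epsilon/k$, and $0<\epsilon/k\leq1/4$ for all $N$. Hence $0<x\leq1/4$. Next, $u=(3+n)x$ satisfies $u(0)=\epsilon y<1$ and
\[
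u'=(3+n)(\epsilon y-u)-2\epsilon nx\leq(3+n)(1-u)\,,
\]
so that $u<1$. We obtain a real field and a positive potential,
\begin{equation}
\phi=\phi_e-\int_0^N\sqrt{\frac{2x}{\kappa}}\,\frac{dN}{H}\,,\qquad V=H^2(3-6x-u)>\frac{H^2}{2}\,.
\label{inflsol}
\end{equation}
For example, $H^2=H_0^2(N+1)$ gives, with $\nu=m/H_0^2$,
\begin{equation}
x=\frac{e^{-3N}}{(N+1)^{\nu+1/2}}\left[\frac{1}{7+2\nu}+\frac12\int_0^Ne^{3s}(s+1)^{\nu-1/2}ds\right]\,.
\end{equation}
The potentials of Ref.~\cite{MS} follow from the slow-roll approximations $x\simeq\epsilon/(3+n)$ and $V\simeq3H^2$.

To follow the evolution after inflation, let $\kappa,\tilde\beta>0$ and introduce $w=\sqrt{3/m}\,J$. By (\ref{F2}), $w$ decreases whenever the field moves. Equations (\ref{F1}) and (\ref{F2}) give
\begin{equation}
\frac Vm=\frac{w^2(1-3x)}{y^2}-x\,,\qquad
\sqrt{\tilde\beta}\left|\frac{d\phi}{dw}\right|=f(x,w)\equiv\sqrt{\frac{2}{3x}}\,\frac{y^2}{y^2+w^2}\,.
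\label{curve}
\end{equation}
Conversely, every smooth curve $x(w)$ with $0<x<1$ is an expanding solution for the potential defined by (\ref{curve}). Note that $f$ decreases with $x$. We shall also need
\begin{equation}
mw^2-V=\left[3H^2(1+x)+m\right]x\geq0\,,
\label{energy}
\end{equation}
with equality exactly when $\dot\phi=0$.

The condition $V\geq0$ is equivalent to $x\leq x_0(w)$, where the curve $x_0(w)$ of vanishing potential is given by
\begin{equation}
w^2=\frac{x_0(1-x_0)^2}{1-3x_0}\,,\qquad
\frac{dx_0}{d\ln w}=\frac{2x_0(1-x_0)(1-3x_0)}{1-3x_0+6x_0^2}\,.
\label{x0}
\end{equation}
It increases from $0$ to $1/3$ as $w$ goes from $0$ to $\infty$. For small $w$ one has $x_0\simeq w^2$ and $\dot w\simeq-\sqrt{3m}\,w^2$, so a solution which follows this curve expands forever.

\subsection{Bounce and finite future-time singularity solutions\label{sing}}

At a zero of $H$, Eq.~(\ref{F2}) reads $y\dot H=-\tilde\beta\dot\phi^2/2$. A bounce with $\dot H>0$ therefore needs $x\geq1$ or $\tilde\beta<0$. We treat all bounces, including the degenerate ones of Ref.~\cite{MS}, in \S\ref{stabsing}.

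For the singularities we take
\begin{equation}
H=h_0\tau^{-\lambda}\,,\qquad\tau=t_s-t\,,\qquad h_0>0\,,\qquad\lambda\neq0,-1\,.
\label{Hsing}
\end{equation}
In the classification of Ref.~\cite{NOT}, this is of type I for $\lambda\geq1$, of type III for $0<\lambda<1$, of type II for $-1<\lambda<0$, and of type IV for non-integer $\lambda<-1$. Equation (\ref{F2}) is now
\begin{equation}
\frac{dJ}{d\tau}=(m+3H^2)\left(1-\frac JH\right)\,.
\label{Jtau}
\end{equation}
Stability of the tensor modes will require $|x|<1$, namely $0<J<2H$. We collect the solutions of this kind that we need, with their behaviour as $\tau\to0$.

(a) For $0<\lambda<1/2$ the coefficients of (\ref{Jtau}) are integrable at $\tau=0$, so there is a solution with any given limit $J_s>0$. It has $x\to1$, which requires $\kappa>0$, and
\[
V\simeq-6h_0^2\left[\kappa(\phi-\phi_s)^2/2\right]^{-\lambda}\,.
\]

(b) For $-1<\lambda<0$ and $m\neq0$ the coefficients are again integrable. The condition $0<J<2H$ selects the unique solution with $J\to0$, for which $J\simeq m\tau$. Hence $m>0$, $x\to1$ and $\kappa>0$.

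(c) For $\lambda<0$ and $m=0$ the same argument gives $J\simeq3H^2\tau/(1-2\lambda)$ and $x\to1$.

(d) For $\lambda<-1$ and $m\neq0$ we use (\ref{rec}). If $m>0$, then $E$ diverges faster than any power of $\tau$, and $x$ is bounded only if the square bracket vanishes at $t_s$. If $m<0$, then $E$ vanishes faster than any power and $c$ is arbitrary. In both cases
\[
\frac{d}{dt}\left(-\frac{H\dot H}{mE}\right)=\frac{\dot H}{E}\,\bigl(1+o(1)\bigr)\,,
\]
and l'H\^opital's rule gives $x\simeq-\dot H/m\to0$. Since $\dot H<0$, the field is real if and only if $\kappa m=\tilde\beta>0$.

\section{Cosmological perturbations}

We use the known quadratic action of Horndeski theory~\cite{KYY,DT}. For the model (\ref{action}), the kinetic and gradient coefficients of the tensor modes are proportional to $1-x$ and $1+x$. For the scalar mode, the no-ghost coefficient $A$ and the quantity $B=Ac_s^2$ are
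\begin{equation}
A=3y+\frac{y^2\Sigma}{\Theta^2}\,,\qquad
B=\dot W+HW-(1+x)-\frac{y^2\sigma}{2\Theta^2}\,,
\label{AB}
\end{equation}
where
\[
\Theta=H(1-3x)\,,\qquad\Sigma=mx-3H^2(1-6x)\,,\qquad W=\frac{y^2}{\Theta}\,.
\]
These are Eqs.~(23) and (25) of Ref.~\cite{DT}, with $(w_1,w_2,w_3,w_4)=(y,2\Theta,3\Sigma,1+x)$.

To simplify $B$, write $W=y^3/[(1-3x)J]$ and use (\ref{F2}) together with
\[
\frac{d}{dx}\frac{y^3}{1-3x}=\frac{6xy^2}{(1-3x)^2}\,,\qquad HW-(1+x)=\frac{4x^2}{1-3x}\,.
\]
One finds $A=xyD/\Theta^2$ and $B=xyC/\Theta^2$, with
\begin{align}
D&=ym+3H^2(1+3x)\,,\label{D}\\
C&=(1-3x)\left(m+H^2\,\frac{3+x}{y}\right)+6H\dot x-\sigma\,.\label{C}
\end{align}
Without the fluid, $c_s^2=C/D$ agrees with Refs.~\cite{MS,Ema}. We call a solution {\it stable} if
\begin{equation}
|x|<1\,,\qquad xD\geq0\,,\qquad xC\geq0
\label{stable}
\end{equation}
at all times, and {\it strictly stable} if all the inequalities are strict. The conditions (\ref{stable}) remain meaningful at zeros of $\dot\phi$ or $\Theta$. Our bounds assume only stability, while all our examples are strictly stable.

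\subsection{Stability during inflation}

Consider the solutions (\ref{inflsol}). Since $0<x\leq1/4$, we have $D>0$. On this range $1-3x\geq1/4$ and $(1-3x)(3+x)\geq y$, so that
\[
\frac{C}{6H^2}\geq b-x'\,,\qquad b=\frac{n+4}{24}\,.
\]
Differentiating (\ref{xN}) gives $x''+kx'=y\epsilon'+2\epsilon nx\leq\epsilon n/2$. As $b'=-\epsilon n/12$, it follows that
\begin{equation}
(b-x')'+k(b-x')\geq\frac{(n+3)(n+4)-\epsilon(13n-4)}{24}\,.
\end{equation}
The numerator is linear in $\epsilon$. It is positive at $\epsilon=0$ and equals $(n-3)^2+7$ at $\epsilon=1$. Since $b-x'$ is positive at $N=0$, it remains positive.

{\it For all $\kappa>0$ and $\tilde\beta\geq0$, every history (\ref{class}) is an exact and strictly stable solution for the positive potential (\ref{inflsol}).}

\subsection{The exit from inflation\label{exit}}

Let $\kappa,\tilde\beta>0$ and $V\geq0$, and consider an expanding solution without fluid. Then $0\leq x<1/3$ and $D>0$, so only the sign of $C$ is in question. Where $x>0$, Eqs.~(\ref{F2}) and (\ref{C}) show that $C\geq0$ is equivalent to
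\begin{equation}
\frac{dx}{d\ln w}\leq F(x,w)\equiv\frac{1-3x}{6x}\left(y+\frac43x\mu\right)\,,\qquad\mu=\frac{w^2}{y^2+w^2}\,.
\label{slope}
\end{equation}
Here $F>0$. Thus the field may speed up at any rate, but there is a limit to how fast it can slow down.

\paragraph{Arrival at the vacuum.}
On the curve $x_0$ one has $\mu=x_0/(1-2x_0)$, and (\ref{x0}) gives
\begin{equation}
F(x_0,w)-\frac{dx_0}{d\ln w}=\frac{(1-3x_0)\,Q(x_0)}{18x_0(1-2x_0)(1-3x_0+6x_0^2)}\,,
\label{FQ}
\end{equation}
where
\[
Q(x)=3-18x+19x^2+24x^3-12x^4\,.
\]
This polynomial is convex on $[0,1/3]$, with $Q(0)=3$ and $Q(1/3)=-4/27$. It therefore has a single zero $x_*$ there, and substitution shows that $0.2533<x_*<0.2534$. We define $w_*\simeq0.767$ by $x_0(w_*)=x_*$.

Suppose that the field reaches a zero $\phi_0$ of $V$ at the time $t_0$. The trajectory then touches the curve $x_0$. It is tangent to it, because $V_\phi(\phi_0)=0$. By (\ref{slope}) and (\ref{FQ}), stability requires $x(t_0)\leq x_*$, namely
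\begin{equation}
w(t_0)\leq w_*\,,\qquad H(t_0)^2\leq\frac{m\,x_*}{3(1-3x_*)}<0.353\,m\,.
\label{arrival}
\end{equation}

\paragraph{The critical curve.}
For $w\geq w_*$, let $x_c(w)$ be the solution of
\begin{equation}
\frac{dx_c}{d\ln w}=F(x_c,w)\,,\qquad x_c(w_*)=x_*\,.
\label{xc}
\end{equation}
It is increasing and stays below $1/3$, where $F$ vanishes, so it exists for all $w\geq w_*$. By (\ref{FQ}), $x_0$ is a supersolution on this range, and hence $x_c\leq x_0$.

We claim that, before $t_0$, a stable solution obeys $x\leq x_c(w)$ whenever $w\geq w_*$. By (\ref{arrival}) it must pass through $w=w_*$, and there $x\leq x_0(w_*)=x_c(w_*)$. Suppose that $x>x_c$ at an earlier time, and follow the solution to the first later time at which $x=x_c$. On this interval $x>0$, so $w$ is a regular parameter and
\[
\frac{d(x-x_c)}{d\ln w}\leq F(x,w)-F(x_c,w)\leq K(x-x_c)
\]
for some constant $K$. Gronwall's inequality, applied from the point of equality towards larger $w$, gives $x\leq x_c$. This contradiction proves the claim.

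\paragraph{The field excursion.}
Let $\phi_1$ be a value taken by the field before its first arrival at $\phi_0$, which we now call $t_0$. We may assume $\phi_1<\phi_0$. Let $t_1<t_0$ be the last time at which $\phi=\phi_1$.

The field is monotonic on $[t_1,t_0]$. Indeed, if $\dot\phi(t_2)<0$ at an intermediate time, then $\phi$ has an interior maximum on $[t_1,t_2]$. There $V=mw^2$ by (\ref{energy}). To reach $\phi_0$, the field must return to the same value after $t_2$, with a strictly smaller $w$. This contradicts (\ref{energy}).

By (\ref{curve}) and the claim above, $\sqrt{\tilde\beta}\,\dot\phi\geq f(x_c,w)|\dot w|$ while $w\geq w_*$. Moreover $w(t_1)\geq\bar w\equiv\sqrt{V(\phi_1)/m}$ by (\ref{energy}). For $\bar w\geq w_*$ we conclude that
\begin{equation}
\sqrt{\tilde\beta}\,|\phi_1-\phi_0|\geq\int_{w_*}^{\bar w}f(x_c(w),w)\,dw\,.
\end{equation}
Since $x_c>1/4$, we have $f(x_c,w)<1/w^2$. Therefore
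\begin{equation}
\boxed{\;\sqrt{\tilde\beta}\,|\phi_1-\phi_0|\geq\Delta_*-\sqrt{\frac{m}{V(\phi_1)}}\,,\qquad
\Delta_*\equiv\int_{w_*}^\infty f(x_c(w),w)\,dw\,.\;}
\label{main}
\end{equation}
For $\bar w<w_*$ this holds trivially, because $\Delta_*<1/w_*$.

\paragraph{The value of the constant.}
From $x_c\leq x_0$ we get $\Delta_*\geq\Delta_0\equiv\int_{w_*}^\infty f(x_0,w)\,dw$. Using (\ref{x0}), and with $s_*=\sqrt{1-3x_*}$,
\begin{align}
\Delta_0&=\int_{x_*}^{1/3}\frac{(1-3x+6x^2)\,dx}{\sqrt6\,x(1-2x)\sqrt{1-3x}}\nonumber\\
&=\sqrt{\frac23}\left[\operatorname{artanh}s_*-s_*+\sqrt2\arctan(\sqrt2\,s_*)\right]\simeq0.737\,.
\end{align}
For an upper bound, put $\eta=w_*^2/w^2$. Since $x(1-x)^2$ increases on $[0,1/3]$, Eq.~(\ref{x0}) gives $1-3x_0\geq s_*^2\eta$. On the critical curve, $x_c\leq x_0$ implies $\mu\geq q\equiv x_c/(1-2x_c)$, so that
\[
-\frac{d\ln(1-3x_c)}{d\ln w}\geq\frac12+\frac1{2q}+\frac{2q}3\geq\frac12+\frac2{\sqrt3}>\frac85\,.
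\]
Thus $1-3x_c\leq s_*^2\eta^{4/5}$, and
\[
x_0-x_c\leq\frac{s_*^2}{3}\max_{0\leq\eta\leq1}\left(\eta^{4/5}-\eta\right)=\frac{s_*^2}{3}\,\frac{4^4}{5^5}<0.0066\,.
\]
Finally $-\partial_x\ln f=1/(2x)+2\mu/y\leq5$ for $1/4\leq x\leq1/3$. Hence $\Delta_*\leq e^{0.033}\Delta_0$, and
\begin{equation}
0.73<\Delta_*<0.77\,.
\end{equation}

\paragraph{Existence of stable exits and optimality.}
We build solutions by joining curves $x(w)$ which satisfy (\ref{slope}) strictly. If two such curves cross transversally, their minimum can be smoothed from below in an arbitrarily small neighbourhood of the corner, with a slope between the two original ones. This preserves both the strict inequality (\ref{slope}) and $x\leq x_0$.

Take any history (\ref{class}). Its curve ends at a point $(w_e,x_e)$ with zero slope, $x_e\leq1/4<x_*$ and $x_e<x_0(w_e)$. Continue it smoothly to smaller $w$ with nearly zero slope. It meets $x_0$ at some $w<w_*$, and from there on we follow $x_0$, which is strictly stable by (\ref{FQ}). The result is a smooth potential $V\geq0$ and a strictly stable solution which reaches $V=0$ and expands forever.

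To approach the bound, fix $\theta<1$ close to $1$. By (\ref{FQ}) we can choose $w_\theta<w_*$, with $w_\theta\to w_*$ as $\theta\to1$, such that $dx_0/d\ln w>\theta F(x_0,w)$ for all $w\geq w_\theta$. Let $x_\theta$ solve
\begin{equation}
\frac{dx_\theta}{d\ln w}=\theta F(x_\theta,w)\,,\qquad x_\theta(w_\theta)=x_0(w_\theta)\,.
\label{xtheta}
\end{equation}
For $w>w_\theta$ this curve is strictly stable, lies between $1/4$ and $x_0$, and tends to $1/3$ as $w\to\infty$. For $w<w_\theta$ we follow $x_0$. As $\theta\to1$ we have $x_\theta\to x_c$ locally uniformly, and $\int_{w_\theta}^\infty f(x_\theta,w)\,dw\to\Delta_*$ by dominated convergence.

Now keep the history and $\tilde\beta$ fixed and let $\kappa\to\infty$. Then $w_e\to\infty$, while $x_e$ has a positive limit. Negative slopes always satisfy (\ref{slope}), so the inflationary curve can be continued to meet $x_\theta$ inside $[w_e/2,w_e]$. Along this arc the field moves by $O(1/w_e)$. During inflation it moves by at most $\mathcal N/(\sqrt{2\kappa}\,H(0))$, by (\ref{inflsol}). Both distances tend to zero, and so does $m/V$ during inflation. Taking then $\theta\to1$, the left-hand side of (\ref{main}) tends to $\Delta_*$.

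{\it Let $\kappa,\tilde\beta>0$ and $V\geq0$, with no fluid. Every stable expanding solution which reaches a zero of $V$ obeys (\ref{arrival}) and (\ref{main}). Every history (\ref{class}) has a strictly stable exit of this kind. The constant $\Delta_*$ cannot be increased, even if the inflationary history is prescribed.}

\medskip
We add two remarks. First, the bound is not avoided by letting $H\to0$ without reaching a zero of $V$, because the field is then unbounded. Otherwise, since $V\leq mw^2\to0$, it would accumulate at a zero from one side, and the turning-point argument above would make it eventually monotonic. But its path has infinite length, as $f\geq f(x_0,w)\simeq\sqrt{2/3}/w$ for $w\to0$.

Second, let $\tilde\beta=0$ and $\kappa>0$. Then $V=3H^2(1-3x)$, and $C\geq0$ gives
\[
\frac{d}{dt}(1-3x)\leq\frac{H(3+x)}{2y}\,(1-3x)\,.
\]
Once $V$ vanishes it cannot become positive again, although $\dot\phi\neq0$. No isolated zero of $V\geq0$ can therefore be crossed stably. This applies to the quadratic potential found in this limit in Ref.~\cite{MS}.

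\subsection{Stability of bounces and singularities\label{stabsing}}

We now allow any signs of $\kappa$, $\tilde\beta$ and $V$, and include the fluid. Since $D=y(m+3H^2)+12H^2x$, the conditions $y>0$ and $xD\geq0$ turn (\ref{F2}) into
\begin{equation}
\dot J\leq\frac{12x^2}{y^3}\,J^2\,.
\end{equation}
By Gronwall's inequality $J$ cannot become positive after vanishing, and $J$ has the sign of $H$.

{\it A ghost-free solution never passes from $H\leq0$ to $H>0$. No bounce is stable, however short the time interval considered.}

\medskip
Next consider a stable expanding solution on $[t_1,t_s)$, with $t_s\leq\infty$.

\paragraph{Positive $\kappa$.}
Here $0\leq x<1$ and $0<J\leq H$. By (\ref{F2}), $\dot J\leq0$ whenever $3J^2\geq-m$. Hence
\[
J\leq J_*\equiv\max\left\{H(t_1),\sqrt{\max(-m,0)/3}\right\}\,.
\]
Suppose that $H>3J_*/2$ at a time $t$. Then $x>1/3$ and $W<0$. As long as this remains true, $B\geq0$ gives $\dot W\geq1+x-HW>4/3$. Thus $|W|$ decreases, and $|\Theta|=y^2/|W|$ cannot vanish before $t_s$. It follows that $W$ stays negative on $[t,t_s)$, which requires
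\[
\frac43(t_s-t)\leq|W(t)|=\frac{J^2}{H^2(2H-3J)}\leq\frac{J_*^2}{2\,(H-3J_*/2)^3}\,.
\]
Therefore, at all times,
\begin{equation}
\boxed{\;H(t)\leq\frac32J_*+\left[\frac{3J_*^2}{8(t_s-t)}\right]^{1/3}\,,\;}
\label{Hbound}
\end{equation}
where the last term is absent if $t_s=\infty$.

In particular, for $\tilde\beta\geq0$ a stable solution which lasts forever obeys $H(t)\leq\frac32H(t_1)$ for all $t>t_1$. The factor $3/2$ is optimal. To see this, take $\tilde\beta>0$ and a large $w$, let $x$ rise from near $0$ to $x_\theta(w)\simeq1/3$ over a very short interval of $\ln w$, and continue as in (\ref{xtheta}). This is strictly stable, and $H=J/y$ grows by a factor arbitrarily close to $3/2$.

\paragraph{Negative $\kappa$.}
Put $z=-x\in[0,1)$ and
\[
H_*=\max\left\{H(t_1),\sqrt{3|m|},\sqrt{\rho(t_1)}\right\}\,.
\]
Consider a time interval which starts with $H=H_*$ and on which $H\geq H_*$. Where $z>0$, stability gives $D\leq0$, so that $3H^2(3z-1)\geq ym\geq-2H^2/3$ and $z\geq7/27$. By continuity, either $z\equiv0$ or $z>1/4$ on the whole interval.

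In the first case $\dot H\leq0$. In the second case $C\leq0$, and the first term of (\ref{C}) exceeds $H^2$. Hence
\[
6\,\frac{dz}{d\ln a}\geq1-\frac{\sigma}{H_*^2}\,.
\]
Since $\int\sigma\,d\ln a\leq\rho(t_1)/3$ and $z<1$, the interval lasts at most $9/2+1/3<5$ $e$-folds. During it, (\ref{F2}) gives $d\ln J/d\ln a\leq5/3$. As $H\leq J\leq2H$, we obtain
\begin{equation}
H(t)\leq2e^{25/3}H_*\,.
\label{Hneg}
\end{equation}

{\it For every potential and all couplings, a stable expanding solution has bounded $H$ if $t_s=\infty$. If $t_s<\infty$, it has $H=O((t_s-t)^{-1/3})$ and a bounded scale factor. There is no stable Big Rip and no stable Little Rip.}

\paragraph{Power-law singularities.}
We finally apply this to (\ref{Hsing}), without fluid. The bounds (\ref{Hbound}) and (\ref{Hneg}) exclude $\lambda>1/3$, and exclude all $\lambda>0$ if $\kappa<0$. For the other cases we eliminate $\dot x$ from (\ref{C}) by means of (\ref{F2}),
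\begin{equation}
C=(4-3y)(m+3H^2)-4(1-y)(2-3y)\frac{H^3}{J}+\frac{6\lambda J}{\tau}\,,
\label{Csing}
\end{equation}
and insert the solutions of \S\ref{sing}.

In case (a), $D\simeq12H^2>0$. The limit of $\tau C$ is $6\lambda J_s$ for $\lambda<1/3$, and $2J_s-8h_0^3/J_s$ for $\lambda=1/3$. Both are positive if we choose $J_s^2>4h_0^3$. The exponent in (\ref{Hbound}) is therefore optimal.

In case (c) the second term of (\ref{Csing}) dominates, and $C<0$. In case (d) both $C$ and $D$ tend to $m$, while $x$ has the sign of $m$, so the solution is strictly stable.

In case (b), $D>0$ and
\[
C=(4+6\lambda)m-\frac{8h_0^3}{m}\,\tau^{-3\lambda-1}\bigl(1+o(1)\bigr)+o(1)\,.
\]
This fixes the sign of $C$ except in two cases, where we expand (\ref{Jtau}) in $\delta=m\tau/H\to0$. For $\lambda=-1/3$ and $4h_0^3=m^2$, one has $H^2=m\delta/4$ and
\[
\frac{J}{m\tau}=1-\frac{3\delta}{20}+O(\delta^2)\,,\qquad\frac Cm=5\delta+O(\delta^2)\,.
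\]
For $\lambda=-2/3$,
\[
\frac{J}{m\tau}=1-\frac{3\delta}{4}+\frac{9\delta^2}{20}+O(\delta^3)\,,\qquad\frac Cm=\frac{9\delta^2}{20}+O(\delta^3)\,.
\]
Both are strictly stable near $t_s$.

{\it Without fluid, some potential realizes (\ref{Hsing}) stably near $t_s$ if and only if the condition in the following table holds.}
\begin{center}
\begin{tabular}{lll}
\hline
Exponent & Type & Condition\\
\hline
$\lambda>1/3$ & I, III & never\\
$0<\lambda\leq1/3$ & III & $\kappa>0$\\
$-1/3<\lambda<0$ & II & never\\
$\lambda=-1/3$ & II & $\kappa,\tilde\beta>0$ and $4h_0^3\leq m^2$\\
$-2/3\leq\lambda<-1/3$ & II & $\kappa,\tilde\beta>0$\\
$-1<\lambda<-2/3$ & II & never\\
$\lambda<-1$ & IV (regular for integer $\lambda$) & $\tilde\beta>0$\\
\hline
\end{tabular}
\end{center}

\section{Conclusions}

We have replaced the approximate reconstructions of Ref.~\cite{MS} by exact ones and determined which of its scenarios survive the stability conditions. Its inflationary histories do, for all $\kappa>0$ and $\tilde\beta\geq0$, together with the whole class (\ref{class}). Bounces and rips do not, whatever the potential. In particular, every Big Rip and Little Rip attractor of Ref.~\cite{MatSus} violates (\ref{stable}). Power-law singularities survive only in the cases listed in the table.

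For $\tilde\beta=1$ and $\kappa=1/M^2$, the main bound reads in ordinary units
\[
|\phi_1-\phi_0|\geq M_P\left(\Delta_*-\frac{MM_P}{\sqrt{V(\phi_1)}}\right)\,,\qquad0.73<\Delta_*<0.77\,.
\]
High friction can make the excursion during inflation as small as one wishes~\cite{GK,Yang}, but it cannot do the same for a stable passage to the vacuum. For instance, natural inflation with decay constant $f_a$ needs $\pi f_a\geq\Delta_*M_P$ in the high-friction limit.

This should be compared with Ref.~\cite{Ema}, where stability was found to require $H\lesssim M$ at the end of inflation for power-law potentials. For general potentials that condition is not necessary, since \S\ref{exit} gives stable exits for any value of $H/M$. The restrictions which hold for all non-negative potentials are (\ref{arrival}) and (\ref{main}). Phantom phases in this model were studied in Refs.~\cite{Gao,Quiros}, and Ref.~\cite{Baghbani} argues against them in a scale-invariant variant. For the action (\ref{action}) with $\kappa,\tilde\beta>0$ they can be stable, but in a universe which stays stable forever they raise $H$ by at most one half.

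Our notion of stability is the absence of ghosts and gradient instabilities at linear order on a flat background. We have not imposed subluminality, which fails for the tensor modes when $x>0$, and we have not examined strong coupling. The bound (\ref{main}) assumes that the inflaton is the only source until it reaches the vacuum, and the potentials which approach it vanish beyond $\phi_0$, so reheating is not described. It also assumes a constant coupling; for field-dependent couplings which switch off near the vacuum, see Ref.~\cite{GNMDC}.

\end{document}
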